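# Decoupling of non-stabilizing power at all Rényi orders, under noise, and in single circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

When a random Clifford operation separates two unitaries, the mean non-stabilizing power of the product depends only on the powers of the factors. This known law concerns Rényi order two, noiseless gates and the ensemble mean. We lift all three restrictions. For arbitrary channels interlaced with random $N$-qubit Cliffords, we show that the entire Pauli spectrum decouples, with an error bound independent of the depth. For every real order $\alpha\ge2$, the non-stabilizing power of a single realization obeys a product law with root-mean-square error at most $20\alpha^2 2^{-N}$, and the dependence on $N$ is optimal. We then determine the stabilizer entropies at every depth, up to a constant for $\alpha\ge1$ and arbitrary gates, and up to a logarithm for $0<\alpha<1$ and few-qubit gates. In $T$-doped circuits, the proposed linear growth up to saturation holds for $\alpha\ge1$ and fails for every $0<\alpha<1$. There the entropy passes through two transitions and saturates at two $T$ gates per qubit.

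## I. Introduction

Clifford circuits are classically simulable, so the non-stabilizerness of a circuit is a basic measure of its computational resources. The stabilizer Rényi entropies $M_\alpha$ [2] quantify it through the Pauli spectrum, the collection of squared Pauli expectation values. Different orders carry different information. Integer orders $\alpha\ge2$ are monotones [3], whereas $M_{1/2}$ gives a lower bound on the robustness of magic [2].

Varikuti, Bandyopadhyay and Hauke [1] proved an exact composition law for the order-two non-stabilizing power of unitaries separated by random Cliffords. They asked whether it extends to higher orders and whether the resulting thermalization survives noise. They also bounded the fluctuations, but for a fixed local gate their bound does not vanish as $N$ grows.

Partial answers exist for single-site dopants. For $T$ gates, the mean at order two is known exactly, without noise [2] and with depolarizing noise [4]. Up to about $N$ phase gates can be disentangled by a Clifford operation [5], which accounts for the early growth at every order. Haug, Aolita and Kim [6] proposed, from numerics and heuristics, that every $M_\alpha$ grows linearly until it saturates. Magni and Turkeshi [7] derived this form for averaged purities of integer order, at leading order of the Clifford Weingarten calculus for odd-prime qudits. That replica method does not reach non-integer orders or $\alpha\le1$.

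Here we ask: *do random Cliffords decouple the whole Pauli spectrum, for arbitrary operations and in individual circuits?* We show that they do. We use the orthogonality of Pauli paths, familiar from classical simulation [8], to show that interference can only increase convex functions of the spectrum on average. A single fourth-moment estimate then bounds this increase for all such functions at once.

Section II fixes the notation and summarizes the results. Section III presents the decoupling laws, Sec. IV treats the entropies, and Sec. V concludes. The longer proofs are in the appendices.

## II. Background and Summary of Main Results

Throughout, $N\ge3$, $d=2^N$ and $n=d^2-1$. The symbols $c$ and $c_\alpha$ denote constants that are absolute or depend only on $\alpha$, and may change from line to line.

### A. Non-stabilizing power

Label the Hermitian Pauli strings by $x\in\mathbb F_2^{2N}$, with $P_0=\mathbb I$ and $P_xP_y=(-1)^{[x,y]}P_yP_x$. A state has coefficients $r_x=\mathrm{Tr}(\rho P_x)$. They satisfy $\sum_{x\ne0}r_x^2\le d-1$, with equality for pure states. Following Ref. [2], define

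$$\zeta_\alpha(\rho)=\frac1d\sum_x|r_x|^{2\alpha},\qquad M_\alpha=\frac{\log_2\zeta_\alpha}{1-\alpha},\qquad m_\alpha(U)=1-\overline{\zeta_\alpha(U|\psi\rangle)}.$$

The overline averages over stabilizer states, and $M_1$ is defined by continuity. The law of Ref. [1] reads

$$\langle m_2(VCU)\rangle=m_2(U)+m_2(V)-\frac{m_2(U)\,m_2(V)}{1-4/(d+3)},\tag{1}$$

where $\langle\cdot\rangle$ denotes the average over uniformly random Cliffords.

### B. Pauli paths

A channel $\mathcal E$ has transfer matrix $R_{yx}=\mathrm{Tr}[P_y\mathcal E(P_x)]/d$, with $R_{0x}=\delta_{0x}$. Its rows satisfy $\sum_xR_{yx}^2=\mathrm{Tr}[\mathcal E^\dagger(P_y)^2]/d\le1$. For a unitary, $R$ is orthogonal. We set

$$\lambda_\alpha(\mathcal E)=\frac1n\sum_{y,x\ne0}|R_{yx}|^{2\alpha},\qquad \eta_\alpha(\mathcal E)=\frac1d\sum_{y\ne0}|R_{y0}|^{2\alpha}.$$

For unital channels $\eta_\alpha=0$. For a unitary, $\mu_\alpha(U)=\log_2\lambda_\alpha(U)/(1-\alpha)$ is the stabilizer entropy of its Choi state with the identity string left out.

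We study the evolution $\rho_j=\mathcal E_j(C_j\rho_{j-1}C_j^\dagger)$ for $j=1,\dots,t$, with independent uniform Cliffords $C_j$. Write $C_jP_xC_j^\dagger=\sigma_j(x)P_{S_jx}$, where $\sigma_j(x)=\pm1$ and $S_j$ is symplectic. Then $r_y(\rho_t)$ is the sum, over paths $\gamma=(x_0,\dots,x_t)$ ending at $y$, of the amplitudes

$$a_\gamma=r_{x_0}(\rho_0)\prod_{j=1}^t\sigma_j(x_{j-1})\,R^{(j)}_{x_j,\,S_jx_{j-1}}.$$

For a function $F$ on $[0,1]$ with $F(0)=0$, we compare the true spectrum with the spectrum of paths:

$$\Phi(F)=\Big\langle\sum_{y\ne0}F\big(r_y(\rho_t)^2\big)\Big\rangle,\qquad \Phi_0(F)=\Big\langle\sum_{\gamma:\,x_t\ne0}F(a_\gamma^2)\Big\rangle .$$

The second quantity decouples, because $S_jx$ is uniform on the nonzero labels whenever $x\ne0$. For $F(u)=u^\alpha$ we get $\Phi_0=d\Lambda_t$, where

$$\Lambda_j=\lambda_\alpha(\mathcal E_j)\Lambda_{j-1}+\eta_\alpha(\mathcal E_j),\qquad\Lambda_0=\zeta_\alpha(\rho_0)-1/d.\tag{2}$$

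For a pure input and unitary gates, introduce independent random variables $W_0,\dots,W_t$. Let $W_0=r_x(\rho_0)^2$, with $x\ne0$ drawn with probability $r_x^2/(d-1)$. Let $W_j=(R^{(j)}_{yx})^2$, with $y,x\ne0$ drawn with probability $(R^{(j)}_{yx})^2/n$. Then

$$\Phi_0(F)=(d-1)\,\mathbb E\,[F(W)/W],\qquad W=W_0W_1\cdots W_t.\tag{3}$$

### C. Summary of Main Results

Theorem III.1 bounds $\Phi-\Phi_0$ for arbitrary channels and depths. It gives a composition law for every real $\alpha>1$, with or without noise (Corollary III.2). Theorem III.3 shows that the non-stabilizing powers decouple in single realizations. Theorems IV.1 and IV.2 determine the entropies for $\alpha\ge1$ and $\alpha<1$, and Corollary IV.3 gives the resulting phase diagram of $T$-doped circuits.

## III. Impact of Interlaced Clifford Operations on the Pauli Spectrum

**Theorem III.1.** *Let $\rho_0$ be any state and $\mathcal E_1,\dots,\mathcal E_t$ any channels. Put $K=25$ if all the channels are unital and $K=83$ otherwise. Let $\phi(s)$ be the value of $\Phi-\Phi_0$ on the function $u\mapsto(u-s)_+$. Then*

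$$0\le\phi(s)\le d,\qquad 2\int_0^1\phi(s)\,ds\le K\Big[1-\prod_{j=1}^t\lambda_2(\mathcal E_j)\Big].\tag{4}$$

*Moreover, for every $F$ with $F(0)=0$ and absolutely continuous derivative,*

$$\Phi(F)-\Phi_0(F)=\int_0^1F''(s)\,\phi(s)\,ds.\tag{5}$$

The proof is in Appendix B. For a pure state, $\Phi(u)=d-1$, so the bound $K$ is exponentially small compared with the total weight. In the unitary case, the theorem says that the output spectrum is close to the multiplicative convolution (3) of the spectra of the input and the gates. The gates may act on all $N$ qubits.

### A. Evolution at all orders, with and without noise

**Corollary III.2.** *For every real $\alpha>1$, with $\Lambda_t$ given by Eq. (2),*

$$0\le\langle\zeta_\alpha(\rho_t)\rangle-\frac1d-\Lambda_t\le\begin{cases}K\binom\alpha2\big[1-\prod_j\lambda_2(\mathcal E_j)\big]\,d^{-1},&\alpha\ge2,\\[3pt](K+2)\,d^{1-\alpha},&1<\alpha<2.\end{cases}\tag{6}$$

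*Proof.* Take $F(u)=u^\alpha$ in Eq. (5). For $\alpha\ge2$, use $0\le F''\le\alpha(\alpha-1)$. For $\alpha<2$, split the integral at $s=1/d$. The bound $\phi\le d$ makes the lower part at most $\alpha d^{2-\alpha}$. The bound $F''\le2d^{2-\alpha}$ makes the upper part at most $Kd^{2-\alpha}$. Now divide by $d$. ∎

If one channel with $0<\lambda_\alpha<1$ is repeated, $\Lambda_t$ relaxes to $\eta_\alpha/(1-\lambda_\alpha)$ at the rate $-\ln\lambda_\alpha$. Exponential relaxation therefore survives any such noise, including non-unital noise, to the accuracy in Eq. (6). For mixed states, $\zeta_\alpha$ is a Pauli moment that enters magic witnesses [4]; it is not itself a faithful measure of magic.

### B. Non-stabilizing power of a single realization

**Theorem III.3.** *Let $U^{(t)}=U_tC_{t-1}\cdots C_1U_1$ with arbitrary unitaries $U_j$. For every real $\alpha\ge2$ and every $t$,*

$$\Big\langle\Big[1-m_\alpha(U^{(t)})-\prod_{j=1}^t\big(1-m_\alpha(U_j)\big)\Big]^2\Big\rangle^{1/2}\le\frac{20\alpha^2}{2^N}.\tag{7}$$

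The proof is in Appendix C. At $\alpha=2$, it shows that the variance around the mean (1) is at most $6400\cdot4^{-N}$, for all $U$ and $V$. By comparison, the variance bound of Ref. [1] tends to $63/256$ when $U=V=T$.

The order $2^{-N}$ in Eq. (7) cannot be improved. Take $U_1=U_2=T$ on the first qubit. With probability $1/n$, the Clifford $C_1$ maps $Z$ on that qubit to $\pm Z$. Then $TC_1T$ is Clifford and has $m_\alpha=0$. The product in Eq. (7) is at most $9/16+o(1)$, so the left side is at least $(7/16-o(1))\,2^{-N}$.

## IV. Thermalization of the Stabilizer Entropies

In this section the input $\psi_0$ is pure and the gates $U_j$ are unitary.

### A. Orders $\alpha\ge1$

**Theorem IV.1.** *For $\alpha>1$, let $L_\alpha=M_\alpha(\psi_0)+\sum_j\mu_\alpha(U_j)$ and $M_\alpha^{\max}=N/\max(1,\alpha-1)$. For arbitrary gates and depth,*

$$\big\langle\,|M_\alpha(\psi_t)-\min(L_\alpha,M_\alpha^{\max})|\,\big\rangle\le c_\alpha\,2^{-(\alpha-1)(M^{\max}_\alpha-L_\alpha)_+/3}.\tag{8}$$

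*At order one,*

$$\big|\langle M_1(\psi_t)\rangle-\mathbb E\min(-\log_2W,\,N)\big|\le c.\tag{9}$$

The proof is in Appendix C. For $\alpha>1$, the entropies of the gates add in a typical circuit. The error is bounded at all times, and it is exponentially small in the distance to saturation. At order one, the mean entropy is that of a random walk capped at $N$.

### B. Orders $0<\alpha<1$

Low orders are sensitive to many small coefficients, and the path sum overcounts these once paths outnumber Pauli strings. We measure this crowding at resolution $s$ by

$$h_0(s)=\frac{\mathbb E\min(1/s,\,1/W)}{d+1},\qquad G_\alpha=d\,\sup_{s>0}\,s^\alpha\min\{1,h_0(s)\}.$$

Both quantities depend only on the separate spectra of the input and the gates.

**Theorem IV.2.** *Let $0<\alpha<1$, and let each $U_j$ act on at most $k$ qubits. With probability at least $1-c\,(N^{-1}+64^k\,t\,2^{-N/2})$,*

$$\big|(1-\alpha)M_\alpha(\psi_t)-\log_2G_\alpha\big|\le c\,[k+\log_2(tN)].\tag{10}$$

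The proof is in Appendix D.

### C. Circuits doped with $T$ gates

For the $T$ gate, put $\mu_\alpha=\frac1{1-\alpha}\log_2\frac{1+2^{1-\alpha}}2$ and $\mu_1=\frac12$. Define also

$$I(\beta)=1+\beta\log_2\beta+(1-\beta)\log_2(1-\beta),\qquad\beta_\alpha=\frac1{1+2^{\alpha-1}},\qquad q_\alpha=\frac1{\beta_\alpha-I(\beta_\alpha)}.$$

**Corollary IV.3.** *Start from a stabilizer state and apply $t=\lfloor qN\rfloor$ gates $U_j=T$. As $N\to\infty$, $M_\alpha/N$ converges in probability. For $\alpha\ge1$, the limit is $\min\{q\mu_\alpha,\,1/\max(1,\alpha-1)\}$. For $0<\alpha<1$, we have $q_\alpha<2$, and the limit is*

$$\begin{cases}q\mu_\alpha,&q\le q_\alpha,\\[2pt]1-\dfrac{\alpha}{1-\alpha}\,q\,I(\beta^*),&q_\alpha<q<2,\\[6pt]1,&q\ge2.\end{cases}\tag{11}$$

*Here $\beta^*\in(\frac12,\beta_\alpha)$ solves $q[\beta^*-I(\beta^*)]=1$. In the middle range, the limit is strictly less than $\min(q\mu_\alpha,1)$.*

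*Proof.* Each $W_j$ with $j\ge1$ equals $\frac12$ with probability $d^2/2n$, and equals $1$ otherwise. Hence $\mu_\alpha(T)=\mu_\alpha+O(d^{-2})$, and the case $\alpha>1$ follows from Eq. (8).

Let $\alpha<1$. Then $W=2^{-\ell}$ with probability $\pi_\ell=2^{-tI(\ell/t)+O(\log t)}$. Replacing the sum over $\ell$ in $h_0$ by its largest term costs a factor $O(t)$. Optimizing over $s$ at fixed $\ell$ then gives, up to such a factor,

$$G_\alpha\approx\max_\ell\ \pi_\ell^{\alpha}\,\min(d,\,2^\ell\pi_\ell)^{1-\alpha}.$$

By Eq. (10), $M_\alpha/N$ therefore tends to $\max_\beta\min(g_1,g_2)$, where

$$g_1=q\beta-\frac{qI(\beta)}{1-\alpha},\qquad g_2=1-\frac{\alpha\, qI(\beta)}{1-\alpha}.$$

Both functions are strictly concave. The first peaks at $\beta_\alpha\in(\frac12,\frac23)$ with value $q\mu_\alpha$. The second peaks at $\frac12$ with value $1$. Their difference is $g_1-g_2=q[\beta-I(\beta)]-1$, and $\beta-I(\beta)$ increases from $\frac12$ on $[\frac12,\frac23]$. The optimum is thus at $\beta_\alpha$ for $q\le q_\alpha$, at $\frac12$ for $q\ge2$, and at the crossing $\beta^*$ in between.

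The case $\alpha=1$ follows by letting $\alpha\to1$ from both sides, since $M_\alpha$ is non-increasing in $\alpha$. ∎

The linear law proposed in Ref. [6] is therefore asymptotically exact for every real $\alpha\ge1$ and fails for every $0<\alpha<1$. At $\alpha=\frac12$, for instance, it predicts saturation at $q\approx1.84$. In fact the entropy leaves the straight line at $q_{1/2}\approx1.77$ and saturates only at $q=2$.

## V. Summary and Discussion

The decoupling found in Ref. [1] is the fourth-moment case of a law for the whole Pauli spectrum. This law answers the questions of that work on higher orders and on noise. For unitary gates it also holds in individual circuits, with fluctuations of the non-stabilizing power of optimal order.

Some limits remain. For the noiseless mean at $\alpha=2$, Eq. (1) is exact, whereas our formulas carry an error of order $2^{-N}$. Below order one we need gates of small support, and our error is logarithmic. Finally, all our proofs use independent Cliffords. Whether the same laws hold when one Clifford is repeated in a Floquet circuit remains open.

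## Appendix A: Two moment bounds for the Clifford group

Let $C$ be uniform, with $CP_xC^\dagger=\sigma(x)P_{Sx}$. We use three standard facts.

1. $C$ and $CP_v$ have the same law. This replacement fixes $S$ and multiplies $\sigma(x)$ by $(-1)^{[v,x]}$.
2. By Witt's theorem, $S$ sends a linearly independent tuple to a uniformly random independent tuple with the same symplectic products. Ordered pairs form two orbits, of sizes $nd^2/2$ and $n_2=n(d^2/2-2)$. Ordered triples form eight orbits, each of size at least $n_3=n_2(d^2/4-4)$.
3. The matrix $(-1)^{[x,y]}$ has operator norm $d$.

Below, $f$ and $g$ are real functions of the nonzero labels, extended by $f(0)=g(0)=0$. Put $B(f)=\|f\|_2^4-\|f\|_4^4$.

The first lemma is an inequality of Rosenthal type. Related fourth-moment bounds for Clifford orbits were obtained by representation theory in Ref. [9]. We need a bound that vanishes when $f$ has a single nonzero entry, and we prove it directly.

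**Lemma A.1.** *For $Y=\sum_x\sigma(x)f(Sx)g(x)$,*

$$\langle Y^4\rangle-\frac{\|f\|_4^4\|g\|_4^4}{n}\le\frac{25\,B(f)B(g)}{d^4}.$$

*Proof.* Expand $Y^4$ over quadruples $\mathbf x=(x_1,\dots,x_4)$. By fact 1, only quadruples with zero sum contribute. Those with four equal labels give the subtracted term. Those with two different pairs give at most $3B(f)B(g)/n_2$.

In the remaining quadruples all four labels are distinct, so $x_1,x_2,x_3$ are independent. Let $\omega(\mathbf x)=\mathrm{Tr}(P_{x_1}P_{x_2}P_{x_3}P_{x_4})/d$, which is a phase. Invariance of the trace gives $\prod_i\sigma(x_i)=\omega(\mathbf x)\overline{\omega(S\mathbf x)}$. These quadruples therefore contribute

$$\sum_{\mathcal O}\frac{A_{\mathcal O}(g)\overline{A_{\mathcal O}(f)}}{|\mathcal O|},\qquad A_{\mathcal O}(f)=\sum_{\mathbf x\in\mathcal O}\omega(\mathbf x)\prod_if(x_i),$$

where $\mathcal O$ runs over the eight orbits. For $(e_1,e_2,e_3)\in\mathbb F_2^3$, let $\hat A_e(f)$ be the same sum taken over all eight orbits, with the extra sign

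$$(-1)^{e_1[x_1,x_2]+e_2[x_1,x_3]+e_3[x_2,x_3]}.$$

We claim that $|\hat A_e(f)|\le(d+2)B(f)$.

Split the four positions into two pairs, and write their labels as $(x,x+z)$ and $(y,y+z)$ with $z\ne0$. A product $P_xP_{x+z}$ is a phase times $P_z$. At fixed $z$, the total phase of a term is thus a phase depending on $x$, times a phase depending on $y$, times $(-1)^{\epsilon[x,y]}$. The exponent is

$$\epsilon=e_2+e_3\ \ \text{for }12|34,\qquad \epsilon=e_1+e_2\ \ \text{for }14|23,\qquad \epsilon=e_1+e_3+1\ \ \text{for }13|24.$$

The second case uses cyclicity of the trace. In the third, the extra $1$ comes from exchanging $P_{x_2}$ and $P_{x_3}$. The three exponents sum to $1$ modulo $2$, so some splitting has $\epsilon=1$.

Use that splitting and set $u_z(x)=f(x)f(x+z)$. By fact 3, the sum over all $x$ and $y$ is at most $d\|u_z\|_2^2$ in modulus. Removing the terms with $y\in\{x,x+z\}$ changes it by at most $2\|u_z\|_2^2$. Since $\sum_{z\ne0}\|u_z\|_2^2=B(f)$, the claim follows.

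Parseval's identity on $\mathbb F_2^3$ now gives $\sum_{\mathcal O}|A_{\mathcal O}(f)|^2\le(d+2)^2B(f)^2$. By Cauchy–Schwarz, the distinct quadruples contribute at most $(d+2)^2B(f)B(g)/n_3$. Finally, $d^4[3/n_2+(d+2)^2/n_3]$ decreases with $d$ and is below $25$ at $d=8$. ∎

**Lemma A.2.** *Let $\mathrm{Var}(f)$ be the variance of $f$ at a uniform nonzero label. Then*

$$\mathrm{Var}\Big[\sum_xf(Sx)g(x)\Big]\le3\,\mathrm{Var}(f)\,\|g\|_2^2.$$

*Proof.* We may subtract from $f$ and $g$ their means over the nonzero labels. Put $\hat f=\sum_{x,y}(-1)^{[x,y]}f(x)f(y)$, so that $|\hat f|\le d\|f\|_2^2$. The sum of $f(x)f(y)$ is $-\hat f/2$ over anticommuting pairs, and $\hat f/2-\|f\|_2^2$ over distinct commuting pairs. The same holds for $g$. By fact 2, the variance is at most

$$\frac{\|f\|_2^2\|g\|_2^2}{n}\Big[1+\frac12+\frac{(d/2+1)^2}{d^2/2-2}\Big],$$

and the bracket is below $3$ for $d\ge8$. ∎

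## Appendix B: Proof of Theorem III.1

**Positivity.** Replace each $C_j$ by $C_jP_{v_j}$ with independent uniform $v_j$, and let $\mathbb E_v$ average over the $v_j$ alone. This multiplies $a_\gamma$ by $(-1)^{\sum_j[v_j,x_{j-1}]}$. Distinct paths with the same endpoint are therefore orthogonal, and

$$\mathbb E_v\,r_y^2=\Sigma_y:=\sum_{\gamma:\,x_t=y}a_\gamma^2.$$

In particular, $\Sigma_y\le1$. A convex $F$ with $F(0)=0$ is superadditive, so Jensen's inequality gives

$$\mathbb E_vF(r_y^2)\ge F(\Sigma_y)\ge\sum_{\gamma:\,x_t=y}F(a_\gamma^2).\tag{B1}$$

Both are equalities for linear $F$. Hence $0\le\phi(s)\le\Phi(u)\le d$. Equation (5) follows from Taylor's formula

$$F(u)=F'(0)u+\int_0^1F''(s)(u-s)_+\,ds.$$

**Total mass.** By Eq. (5), $2\int\phi$ equals $\delta_t:=\Phi(u^2)-\Phi_0(u^2)$. We have $\delta_0=0$, so it suffices to prove

$$\delta_j\le\lambda_2\,\delta_{j-1}+K(1-\lambda_2),\qquad\lambda_2=\lambda_2(\mathcal E_j).\tag{B2}$$

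Condition on $\rho_{j-1}$, and let $r$ be its vector of non-identity coefficients. The new coefficients are $R_{y0}+Y_y$, where $Y_y=\sum_{x\ne0}\sigma(x)R_{y,Sx}r_x$. Put

$$e_y=\langle Y_y^4\rangle-\Big\langle\sum_{x\ne0}R_{y,Sx}^4r_x^4\Big\rangle.$$

Rows of $R$ have norm at most one. The values of $B$ on the $n$ non-identity rows, restricted to nonzero labels, therefore sum to at most $n(1-\lambda_2)$. Lemma A.1 gives

$$\sum_{y\ne0}e_y\le25\,n\,d^{-4}\,\|r\|_2^4\,(1-\lambda_2)\le25(1-\lambda_2).\tag{B3}$$

For a unital channel $R_{y0}=0$, and Eqs. (2) and (B3) give Eq. (B2) with $K=25$.

In general, $\langle Y_y\rangle=0$, so the fourth moment has the additional cross terms $6R_{y0}^2\langle Y_y^2\rangle+4R_{y0}\langle Y_y^3\rangle$. Let $\Sigma=\sum_{x\ne0}R_{y,Sx}^2r_x^2$. By fact 1,

$$\langle Y_y\Sigma\rangle=0,\qquad\langle(Y_y^2-\Sigma)^2\rangle=\langle Y_y^4\rangle-\langle\Sigma^2\rangle\le e_y.$$

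Thus $|\langle Y_y^3\rangle|\le(\langle Y_y^2\rangle e_y)^{1/2}$, and the cross terms are at most $8R_{y0}^2\langle Y_y^2\rangle+2e_y$. Also $\langle Y_y^2\rangle\le\|r\|_2^2/n\le1/d$.

It remains to bound $\sum_{y\ne0}R_{y0}^2$. Let $J_{AB}$ be the Choi state, with $J_A=\mathbb I/d$ and $J_B=\mathcal E_j(\mathbb I/d)$, and purify it by a system $E$. Subadditivity of the linear entropy [10] states that $\mathrm{Tr}J_B^2+\mathrm{Tr}J_E^2\le1+\mathrm{Tr}J_{BE}^2$. Here

$$\mathrm{Tr}J_{BE}^2=\frac1d,\qquad\mathrm{Tr}J_B^2=\frac1d\Big(1+\sum_{y\ne0}R_{y0}^2\Big),\qquad\mathrm{Tr}J_E^2=\frac1{d^2}\sum_{y,x}R_{yx}^2\ge\lambda_2.$$

Therefore $\sum_{y\ne0}R_{y0}^2\le d(1-\lambda_2)$, and Eq. (B2) holds with $K=8+3\cdot25=83$. ∎

## Appendix C: Fluctuations, and proofs of Theorems III.3 and IV.1

### 1. Common estimates

Let the gates be unitary, $\alpha>1$ and $p=\min(\alpha,2)$. We treat two arrays $(X_i)$ together.

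- In the *state case*, $X_i=r_y(\psi_t)$ with $y\ne0$.
- In the *operator case*, the $X_i$ are the entries with nonzero labels of the transfer matrix of $\mathcal U=U_tC_t\cdots U_1C_1$. Column $x$ is a sum over paths that start at $x$ with amplitude one.

Equation (B1) holds in the operator case too. Summing the first inequality of Eq. (B3) over the $n$ columns, each of norm one, again gives at most $25(1-\lambda_2)$. So Eq. (5) and the bound $\delta_t\le25$ hold in both cases.

Put $\Sigma_i=\mathbb E_vX_i^2$ and $D_i=X_i^2-\Sigma_i$, and define

$$Q=\sum_i|X_i|^{2\alpha},\qquad Q_1=\sum_i\Sigma_i^\alpha,\qquad Q_0=\sum_\gamma|a_\gamma|^{2\alpha},$$

where the last sum runs over paths with nonzero labels. Equation (B1) gives

$$Q_1\ge Q_0,\qquad\langle Q_1\rangle\le\langle Q\rangle,\qquad\sum_i\langle D_i^2\rangle=\sum_i\langle X_i^4-\Sigma_i^2\rangle\le25.\tag{C1}$$

The mean value theorem and Hölder's inequality give

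$$|Q-Q_1|\le\alpha\,(Q+Q_1)^{1-1/p}\Big(\sum_i|D_i|^p\Big)^{1/p}.\tag{C2}$$

Here we used $X_i^2,\Sigma_i\le1$ and $(\alpha-1)p/(p-1)\ge\alpha$. We also claim that

$$\mathrm{Var}\,Q_0\le3\langle Q_0\rangle.\tag{C3}$$

Let $w_j(y)$ be the sum of $|a_\gamma|^{2\alpha}$ over the paths of length $j$ that end at $y$. The row bound on $R$ gives $w_j\le1$ by induction. The total after step $j$ is

$$Q_0^{(j)}=\sum_{x\ne0}f(S_jx)\,w_{j-1}(x),\qquad f(z)=\sum_y|R_{yz}|^{2\alpha}\in[0,1].$$

The function $f$ has mean $\lambda=\lambda_\alpha(U_j)$, so $\mathrm{Var}(f)\le\lambda(1-\lambda)$. Lemma A.2 yields

$$\mathrm{Var}\,Q_0^{(j)}\le\lambda^2\,\mathrm{Var}\,Q_0^{(j-1)}+3\lambda(1-\lambda)\langle Q_0^{(j-1)}\rangle.$$

Since $\langle Q_0^{(j)}\rangle=\lambda\langle Q_0^{(j-1)}\rangle$, Eq. (C3) follows by induction.

### 2. Proof of Theorem III.3

By Clifford invariance, we may replace $U^{(t)}$ by $\mathcal U$. In the operator case, $Q=n\lambda_\alpha(\mathcal U)$, $\langle Q_0\rangle=n\prod_j\lambda_\alpha(U_j)$, and $Q,Q_1\le n$.

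Equations (C1) and (C2) give $\langle(Q-Q_1)^2\rangle\le50\alpha^2n$. Equations (5) and (C1) give

$$\langle(Q_1-Q_0)^2\rangle\le n\langle Q_1-Q_0\rangle\le12.5\,\alpha^2n.$$

Together with Eq. (C3), these bounds imply

$$\Big\langle\Big[\lambda_\alpha(\mathcal U)-\prod_j\lambda_\alpha(U_j)\Big]^2\Big\rangle^{1/2}\le\frac{\alpha\sqrt{50}+\alpha\sqrt{12.5}+\sqrt3}{\sqrt n}\le\frac{6\alpha^2}{d}.\tag{C4}$$

Next apply Eq. (6) with $t=1$ and a stabilizer input. Since $\lambda_\alpha\le\lambda_2$, every unitary $U$ satisfies

$$0\le1-m_\alpha(U)-\lambda_\alpha(U)\le\varepsilon\,[1-\lambda_\alpha(U)],\qquad\varepsilon=12.5\,\alpha^2/d.$$

Write $\lambda_j=\lambda_\alpha(U_j)$. Telescoping gives

$$0\le\prod_j[1-m_\alpha(U_j)]-\prod_j\lambda_j\le\varepsilon\sum_j(1-\lambda_j)\prod_{i<j}\lambda_i\le\varepsilon.$$

Both $1-m_\alpha(\mathcal U)-\lambda_\alpha(\mathcal U)$ and this difference lie in $[0,\varepsilon]$. The left side of Eq. (7) therefore exceeds that of Eq. (C4) by at most $\varepsilon$. ∎

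### 3. Proof of Theorem IV.1

Let $\alpha>1$, and put

$$\nu=d^{1-p},\qquad A=\max\Big\{\nu,\ \zeta_\alpha(\psi_0)\prod_j\lambda_\alpha(U_j)\Big\}.$$

Then $\log_2A/(1-\alpha)=\min(L_\alpha,M_\alpha^{\max})$. Every pure state has $\zeta_\alpha\ge\nu$. For $\alpha\ge2$ this follows from the identity term, and for $\alpha<2$ from Jensen's inequality.

In the state case, $\zeta_\alpha=(1+Q)/d$, and $(1+\langle Q_0\rangle)/d$ differs from $A$ by at most $2\nu$. Equations (6) and (C1) give

$$\langle Q_1-Q_0\rangle\le c_\alpha d\nu,\qquad\langle Q+Q_1\rangle\le c_\alpha dA.$$

Hölder's inequality and Eq. (C1) give $\sum_i\langle|D_i|^p\rangle\le25\,d\nu$. Hence Eq. (C2) yields

$$\langle|Q-Q_1|\rangle\le c_\alpha\,dA\,(\nu/A)^{1/p}\le c_\alpha\,d\sqrt{A\nu}.$$

Equation (C3) yields $\langle|Q_0-\langle Q_0\rangle|\rangle\le\sqrt{3dA}\le d\sqrt{3A\nu}$. Adding these errors, we obtain $\langle|\zeta_\alpha-A|\rangle\le c_\alpha\sqrt{A\nu}$.

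Since $\zeta_\alpha\ge\nu$, considering the cases $\zeta_\alpha\ge A/2$ and $\zeta_\alpha<A/2$ shows that

$$|\ln(\zeta_\alpha/A)|\le2\,[1+\ln(A/\nu)]\,\frac{|\zeta_\alpha-A|}{A}.$$

The mean of the right side is at most $c_\alpha(\nu/A)^{1/3}$. This is Eq. (8).

For $\alpha=1$, we have $M_1\ln2=-d^{-1}\sum_{y\ne0}r_y^2\ln r_y^2$. Take $F(u)=u\ln(u+1/d)$. Because $0\le F(u)-u\ln u\le1/d$, the mean $\langle M_1\rangle\ln2$ lies within $1$ of $-\Phi(F)/d$. Because $0\le F''\le2d$, Theorem III.1 shows that replacing $\Phi$ by $\Phi_0$ changes this by at most $25$. By Eq. (3),

$$-\Phi_0(F)/d=-(1-1/d)\,\mathbb E\ln(W+1/d),$$

which lies within $1$ of $\mathbb E\min(-\ln W,\ln d)$. This proves Eq. (9). ∎

## Appendix D: Proof of Theorem IV.2

Put $\kappa=4^k$ and define

$$h(s)=\frac1{ns}\sum_{y\ne0}\min\{r_y(\psi_t)^2,s\}.$$

This function is non-increasing and at most one. Its counterpart for paths is $h_0(s)$, by Eq. (3). Since $\min(u,s)$ is concave in $u$, Eq. (B1) gives $\langle h(s)\rangle\le h_0(s)$. We first prove a converse for small $h_0$.

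**Lemma D.1.** *For every $s>0$,*

$$\Pr\big[h(s)<h_0(s)/2\big]\le c\,\kappa^3\,t\,\big(\sqrt{h_0(s)}+d^{-1/2}\big).$$

*Proof.* **An inequality for one block.** Let $O$ be a $\kappa\times\kappa$ orthogonal matrix, $\xi\in\mathbb R^\kappa$, and $\varphi_\tau(a)=\min(a^2,\tau)$. We claim that

$$\Big|\sum_y\varphi_\tau((O\xi)_y)-\sum_{y,z}\varphi_\tau(O_{yz}\xi_z)\Big|\le3\kappa^2\sum_{z\ne z'}\varphi_\tau(\xi_z)\sqrt{\varphi_\tau(\xi_{z'})/\tau}.\tag{D1}$$

By scaling, take $\tau=1$. If $\|\xi\|_2\le1$, both sums on the left equal $\|\xi\|_2^2$. Otherwise the largest entry $\xi_z$ has $\varphi_1(\xi_z)\ge1/\kappa$. Put $b=\sum_{z'\ne z}\min(|\xi_{z'}|,1)$. Since $|\varphi_1(a+a')-\varphi_1(a)|\le2\min(|a'|,1)$, deleting the other entries changes the first sum by at most $2\kappa b$. It changes the second by at most $\kappa b$, and after the deletion the two sums agree. The left side is thus at most $3\kappa b\le3\kappa^2\varphi_1(\xi_z)\,b$, which proves Eq. (D1).

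**An interpolating process.** Let $\tau_j=s/(W_{j+1}\cdots W_t)$, and define

$$F_j(u)=\mathbb E\min(u,\tau_j),\qquad H_j=\sum_{y\ne0}F_j\big(r_y(\psi_j)^2\big).$$

Then $H_0=ns\,h_0(s)$ and $H_t=ns\,h(s)$. The $F_j$ are concave and non-decreasing, and

$$\min(u,s)\le F_j(u)\le F_{j-1}(u),\qquad F_{j-1}(u)=\frac1n\sum_{y,z\ne0}F_j\big((R^{(j)}_{yz})^2u\big).$$

Concavity gives $F_0(u)\ge uF_0(1)$ on $[0,1]$, so $F_0(1)\le H_0/(d-1)$.

Condition on $\psi_{j-1}$, with non-identity coefficients $r_x$, and write $\langle\cdot\rangle_j$ for the average over $C_j$. Define

$$\tilde H_j=\sum_{x,y\ne0}F_j\big(R_{y,S_jx}^2\,r_x^2\big),$$

so that $\langle\tilde H_j\rangle_j=H_{j-1}$.

**Interference.** Group the labels into blocks of size $\kappa$ according to their part outside the $k$ qubits of $U_j$. The matrix $R$ acts on every block by the same orthogonal matrix. The identity coefficient decouples and may be set to zero. For $x\ne x'$, the labels $S_jx$ and $S_jx'$ share a block with probability $(\kappa-1)/n$.

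Apply Eq. (D1) to each block and average over $\tau_j$. Since $\tau_j\ge s$, Cauchy–Schwarz gives

$$\sum_{x'}\sqrt{\varphi_{\tau_j}(r_{x'})/\tau_j}\le\sqrt{nH_{j-1}/s}.$$

Also $\sum_x\mathbb E\,\varphi_{\tau_j}(r_x)\le H_{j-1}$. Therefore

$$\langle|H_j-\tilde H_j|\rangle_j\le3\kappa^3H_{j-1}\sqrt{H_{j-1}/(ns)}.\tag{D2}$$

**Fluctuations.** Split $\tilde H_j$ according to the $\kappa$ possible local parts of $S_jx$. Each piece has the form $\sum_xf(S_jx)g(x)$, where $f$ is an indicator and $0\le g(x)\le\kappa F_j(r_x^2)$. Lemma A.2 and the triangle inequality give

$$\langle|\tilde H_j-H_{j-1}|\rangle_j\le\sqrt3\,\kappa^2\sqrt{F_0(1)H_{j-1}}.\tag{D3}$$

**Conclusion.** Stop the process at the first $j$ with $|H_j-H_0|>H_0/2$. Up to that step, $H_{j-1}\le3H_0/2$, and Eqs. (D2) and (D3) give

$$\langle|H_j-H_{j-1}|\rangle_j\le c\,\kappa^3H_0\big(\sqrt{h_0(s)}+d^{-1/2}\big).$$

Markov's inequality, applied to the sum of at most $t$ such increments, proves the lemma. ∎

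**Upper bound on $\zeta_\alpha$.** For $0<\alpha<1$ we have $u^\alpha=\alpha(1-\alpha)\int_0^\infty s^{\alpha-2}\min(u,s)\,ds$. Hence

$$\langle\zeta_\alpha\rangle\le\frac1d+d\,\alpha(1-\alpha)\int_0^\infty s^{\alpha-1}\min\{1,h_0(s)\}\,ds.$$

The range $s\le d^{-1/\alpha}$ contributes at most $1-\alpha$. The range $s\ge1$, where $h_0(s)=1/[(d+1)s]$, contributes at most $\alpha$. The range in between contributes at most $G_\alpha\ln d$. Taking $s=1$ in the definition of $G_\alpha$ shows that $G_\alpha\ge d/(d+1)$. Thus $\langle\zeta_\alpha\rangle\le cNG_\alpha$, and $\zeta_\alpha\le cN^2G_\alpha$ with probability at least $1-1/N$.

**Lower bound on $\zeta_\alpha$.** Choose $s$ with $d\,s^\alpha\min\{1,h_0(s)\}\ge G_\alpha/2$, and put $\theta=(\kappa^3tN)^{-2}$. The function $h_0$ is continuous and decreases to zero, so some $s'\ge s$ has $h_0(s')=\min\{\theta,h_0(s)\}$. By Lemma D.1, except with probability $c\,(N^{-1}+\kappa^3t\,d^{-1/2})$,

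$$h(s)\ge h(s')\ge\frac\theta2\min\{1,h_0(s)\}.$$

Since $u^\alpha\ge s^{\alpha-1}\min(u,s)$, it follows that

$$\zeta_\alpha\ge\frac nd\,s^\alpha h(s)\ge\frac{\theta\,G_\alpha}{5}.$$

Taking logarithms of the two bounds gives Eq. (10). ∎
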